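\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ra}{\rightarrow}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Wintenberger's Functor for Arbitrary Complete Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Wintenberger proved that every wild automorphism of infinite order
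of $k((T))$ comes from a $\Z_p$-extension of a local field.  We
extend this theorem to all complete valued fields $K$ of
characteristic $p$ with $[K:K^p]=p$, with no discreteness
assumption and no condition on the residue field.  For
$[K:K^p]=p^d$ we attach to a wild automorphism a rank $r\le d$ and
an $r$-dimensional $p$-adic representation which generalizes the
cyclotomic character.  The automorphism comes from a
$\Z_p$-extension if and only if $r\le1$.  For odd $p$, a generic
automorphism of $k[[x_1,\dots,x_d]]$ tangent to the identity has
rank $d$.
\end{abstract}

\section{Introduction}

Fix a prime $p$.  By a {\em complete field} we mean a field of
residue characteristic $p$ which is complete for a nontrivial
valuation $v$ with values in $\R$.  Let $\A$ be the category of
pairs $(E/F,\sigma)$ such that
\begin{enumerate}
\item $F$ is a complete field of characteristic 0 which is not
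perfectoid.
\item $E/F$ is a $\Z_p$-extension and $\sigma$ is a topological
generator of $\Gal(E/F)$.
\item The completion $\hat E$ of $E$ is perfectoid.
\end{enumerate}
The $\A$-morphisms are the continuous embeddings $E\ra E'$ which
commute with the generators.

Let $K$ be a complete field of characteristic $p$ and let $\sigma$
be an automorphism of $K$ which preserves $v$.  Set
\begin{equation}
i_n=\inf_{f\in K^\times}v\left(\frac{\sigma^{p^n}f}{f}-1\right),
\qquad s(K)=\lim_{n\ra\infty}\frac{i_n}{p^n}.
\end{equation}
The limit exists in $[0,\infty]$ because $i_{n+1}\ge pi_n\ge0$.  We
call $\sigma$ {\em wild} if $s(K)>0$.  Let $\B$ be the category of
pairs $(K,\sigma)$ such that
\begin{enumerate}
\item $[K:K^p]=p$.
\item $0<s(K)<\infty$.
\end{enumerate}
The $\B$-morphisms are the continuous embeddings $K\ra K'$ which
commute with the automorphisms and whose image is not contained in
$(K')^p$.  Besides $k((T))$ with $k$ perfect, condition 1 admits
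for instance the completion of $P(z)$ for a Gauss valuation, where
$P$ is any perfect complete field of characteristic $p$.

For an element $f$ of a valued field or vector space on which
$\sigma$ acts, put
\begin{equation}
\omega(f)=\liminf_{n\ra\infty}\,p^{-n}v(\sigma^{p^n}f-f).
\end{equation}
For $(E/F,\sigma)\in\A$ normalize $v$ by $v(p)=1$, let
$\hat E^\flat$ be the tilt of $\hat E$, and set
\begin{equation} \label{functor}
X_F(E)=\{f\in\hat E^\flat:\omega(f)\ge1\},\qquad
\f(E/F,\sigma)=(X_F(E),\sigma).
\end{equation}

\begin{theorem} \label{main}
Formula (\ref{functor}) defines an equivalence of categories
$\f:\A\ra\B$.
\end{theorem}

We deduce this along with a result which holds in every dimension.
Let $\tilde K$ be the completion of the perfect closure of $K$ and
let $C$ be the completion of an algebraic closure.  We say that
$\sigma$ {\em comes from a $\Z_p$-extension} if there is a
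$\Z_p$-extension $E$ of a complete field $F$, of either
characteristic, with $\hat E$ perfectoid, and an isomorphism of
valued fields $\hat E^\flat\cong\tilde K$ which carries a generator
of $\Gal(E/F)$ to $\sigma$.  The {\em frequencies} of $\sigma$ are
the elements of the $\Q_p$-vector space $1+\M_C$ which can be
approximated by $(\sigma^{p^n}f/f)^{1/p^n}$ for all large $n$, with
$f$ fixed; see Section~\ref{ordinary} for the precise definition.

\begin{theorem} \label{rank}
Let $[K:K^p]=p^d<\infty$ and let $\sigma$ be a wild automorphism of
$K$ of infinite order.  There is an integer $0\le r\le d$, the
{\em rank} of $\sigma$, with the following properties.
\smallskip \\
(a) $r=0$ if and only if $\tilde K$ is the completion of a
$\Z_p$-extension, with generator $\sigma$, of the field fixed by
$\sigma$. \smallskip \\
(b) Suppose $r\ge1$.  For every $s>0$ the set
$K_s=\{f\in\tilde K:\omega(f)\ge s\}$ is a closed subfield with
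dense perfect closure, and $[K_s:K_s^p]=p^r$.  The frequencies form
a $\Q_p$-vector space $\Lambda$ of dimension $r$, which is stable
under every continuous extension of $\sigma$ to $C$. \smallskip \\
(c) $\sigma$ comes from a $\Z_p$-extension if and only if $r\le1$.
If $r=1$ then this extension lies in $\A$ and is unique up to
isomorphism, and $\Lambda=\Q_p(1)$.
\end{theorem}

\begin{cor} \label{one}
If $[K:K^p]=p$ then every wild automorphism of $K$ of infinite
order comes from a $\Z_p$-extension $E/F$.  The field $F$ can be
taken to have characteristic $p$ if and only if $s(K)=\infty$.
\end{cor}

For $k$-automorphisms of $k((T))$ this is due to Wintenberger
\cite{Wab,WZp}, who uses the field of norms \cite{cn}.  (When
$s(K)=\infty$ he obtains a discretely valued $F$, whereas we work
with its completed perfect closure.)  His equivalence for abelian
$p$-adic Lie groups was extended to other groups by Laubie
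\cite{lie} and Keating \cite{keat}, always over $k((T))$.
Abrashkin \cite{abr} and Scholl \cite{scholl} constructed fields of
norms for imperfect residue fields.  We know of no earlier result
in the inverse direction, from automorphisms to extensions, beyond
$k((T))$.  The elements with $\omega(f)>0$ are the super-H\"older
vectors of Berger and Rozensztajn \cite{BR}, who showed that they
recover the perfect closure of the classical field of norms.  This
motivates (\ref{functor}).

The next two results show that Corollary~\ref{one} extends neither
to $d\ge2$ nor to all abelian groups.

\begin{theorem} \label{generic}
Let $p$ be odd, let $k$ be algebraically closed of characteristic
$p$, and let $K$ be the completion of the fraction field of
$k[[x_1,\dots,x_d]]$ for the order of vanishing at the origin.  A
$k$-automorphism of $k[[x_1,\dots,x_d]]$ tangent to the identity
has rank $d$ on $K$, provided that its quadratic and cubic terms
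lie in a certain nonempty Zariski open set.
\end{theorem}

\begin{cor} \label{abelian}
Let $[K:K^p]<\infty$, and let $A\cong\Z_p^h$ be a group of
automorphisms of $K$ with a basis of wild automorphisms of positive
rank.  Then $A$ comes from an abelian extension, in the sense
above, if and only if the basis elements all have rank 1 and have
the same frequencies.
\end{cor}

Throughout, $\Gamma\cong\Z_p$ is a group with topological generator
$\sigma$.  We write $\sigma_n=\sigma^{p^n}$, $\Gamma_n=\Gamma^{p^n}$
and $D_n=\sigma_n-1$, so that $D_{n+1}=D_n^p$ in characteristic
$p$.  Actions on complete fields are assumed to preserve $v$ and to
have continuous orbit maps.  An action is {\em Galois} if the
elements with open stabilizer are dense.  If a Galois action of
$\Gamma$ is faithful, these elements form a $\Z_p$-extension of the
fixed field.  For an additive operator $T$ on $M$ we set
$v(T|M)=\inf_{x\ne0}(v(Tx)-v(x))$, and we call $T$ bounded if
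$v(T|M)>-\infty$.  For real $a$, the notation $x\equiv y\pmod a$
means $v(x-y)\ge a$.

\section{Ramification theory for actions of $\Z_p$}

In this section $P$ is a perfect complete field of characteristic
$p$ with a faithful action of $\Gamma$.  We show that the action
either is Galois or satisfies an estimate like the one found by
Tate \cite[\S3.1]{tate} for ramified $\Z_p$-extensions.

For $f\ne0$ set $\ell_n(f)=v(D_nf)-v(f)\ge0$.  If $g=D_nf\ne0$ then
$u=f/g$ satisfies $D_nu-1=-\sigma_n(u)D_n(g)/g$.  Hence, in any
characteristic,
\begin{equation} \label{ident}
v(u)=-\ell_n(f),\qquad v(D_nu-1)=\ell_n(D_nf)-\ell_n(f).
\end{equation}
Let $\kappa_n$ be the least real $\kappa\ge0$ such that
$v(D_nu-1)\le-\kappa v(u)$ for every $u\in P$ with $v(D_nu-1)>0$.
If there is no such $\kappa$ put $\kappa_n=\infty$.  When
$\kappa_n<\infty$ and $D_nf\ne0$, (\ref{ident}) gives
\begin{equation} \label{slope}
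\ell_n(D_nf)\le(1+\kappa_n)\ell_n(f).
\end{equation}

\begin{prop} \label{dich}
If the action of $\Gamma$ on $P$ is not Galois then
$\kappa_n=O(p^{-n})$ as $n\ra\infty$.
\end{prop}

\proof Suppose first that every $\kappa_n$ is infinite.  Replacing
$u$ by $u^{p^j}$, with $j\in\Z$, multiplies both $v(u)$ and
$v(D_nu-1)$ by $p^j$.  So for each $n$ there is $u$ with
$v(u)\ge-1$ and $D_nu$ as close to 1 as we wish.  Given $f\in P$
and $m$ with $D_mf\ne0$, choose $n>m$ large, choose such a $u$, and
set
\begin{equation}
w=D_mu,\qquad f_1=\sum_{0\le i<p^{n-m}}\sigma_m^i(wf).
\end{equation}
Since $\sum\sigma_m^iw=D_nu$ we get $v(f_1-f)\ge v(D_mf)-1$.
Moreover
\begin{equation}
D_mf_1=D_n(wf)=\sigma_n(w)D_nf+fD_m(D_nu-1)
\end{equation}
is as small as we wish.  By iterating we obtain $f'$ fixed by
$\Gamma_m$ with $v(f'-f)\ge v(D_mf)-1$.  Letting $m\ra\infty$ we
see that the action is Galois, a contradiction.

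Now suppose $\kappa_n<\infty$.  Let $v(D_{n+1}u-1)>0$ and set
$u'=D_n^{p-1}u$.  Then $v(D_{n+1}u-1)\le\kappa_n\ell_n(u')$, and by
(\ref{slope}),
\begin{equation}
-v(u)=\sum_{i=0}^{p-1}\ell_n(D_n^iu)\ge
\ell_n(u')\sum_{i=0}^{p-1}(1+\kappa_n)^{-i}.
\end{equation}
Thus $\kappa_{n+1}\le\kappa_n/\sum_{i<p}(1+\kappa_n)^{-i}$.  It
follows that from this point on the $\kappa_n$ decrease at least
geometrically.  The same inequality gives
$p\kappa_{n+1}\le\kappa_n(1+\kappa_n)^{p-1}$, so $p^n\kappa_n$ is
bounded. \qed

\begin{lemma} \label{Ps}
Assume the action is not Galois.  There are $c$ and $n_0$ such that
$\ell_n(f)\ge\omega(f)(p^n-c)$ for all $f\in P^\times$ and
$n\ge n_0$.  For $s>0$ the set $P_s=\{f\in P:\omega(f)\ge s\}$ is a
closed $\Gamma$-stable subfield with $s(P_s)\ge s$.  If
$\omega(f)=\infty$ then $f$ is fixed by $\Gamma_{n_0}$.
\end{lemma}

\proof By (\ref{slope}) we have
$\ell_{n+1}(f)\le p(1+\kappa_n)^{p-1}\ell_n(f)$.  Hence
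\begin{equation}
\omega(f)\le p^{-n}\ell_n(f)\prod_{j\ge n}(1+\kappa_j)^{p-1},
\end{equation}
and the product is $1+O(p^{-n})$.  This proves the first and last
claims.  The set $P_s$ is clearly a stable subfield, and it is
defined by the closed conditions $v(D_nf)\ge v(f)+s(p^n-c)$. \qed

The following consequence is not needed later.  It applies to
$\mathbb{C}_p^\flat$, for example.

\begin{cor}
If $P$ is algebraically closed then every action of $\Gamma$ on $P$
is Galois.
\end{cor}

\proof Suppose not.  Then the action is faithful, and we may fix
$n$ with $\kappa_n<\infty$.  Write $D=D_n$.  Since $D^if\ra0$,
(\ref{slope}) shows that $\ell_n(f)>0$ for all $f\ne0$.  The
identity $hDg=D(gh)-\sigma_n(g)Dh$, with $Dg\ne0$ and $v(h)$ very
negative, shows that some $f$ has $v(Df)<0$.  Choose $i$ with
$v(D^if)\ge0$.  Then $b=v(D^{i+1}f)$ is positive and finite.  If
$y^p-y=f$ then $(D^jy)^p-D^jy=D^jf$ for all $j$.  Therefore
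$v(y)=v(f)/p$, $v(Dy)=v(Df)/p$ and $v(D^iy)\ge0$.  It follows that
$v(D^{i+1}y)$ is positive, and hence equal to $b$.  By repeating
this we get $y$ with $v(y)<0$, $v(D^{i+1}y)=b$ and $\ell_n(y)$
arbitrarily small.  This contradicts (\ref{slope}). \qed

\section{Ordinary fields and their frequencies} \label{ordinary}

Fix a real number $s>0$.  Let $K$ be a complete field of
characteristic $p$ on which an open subgroup of $\Gamma$ acts, with
$s(K)\ge s$.  A {\em module} is a finite-dimensional $K$-vector
space $M$ with a continuous semilinear action of an open subgroup
of $\Gamma$.  All valuations on $M$ compatible with that of $K$ are
equivalent.  The formula $D_n(ax)=D_n(a)x+\sigma_n(a)D_nx$ shows
that
\begin{equation}
M^0=\{x\in M:\omega(x)\ge s\}
\end{equation}
is a submodule, and that $\lim p^{-n}v(D_n|M^0)\ge s$.  The next
result is an analog of the decomposition of $p$-adic differential
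modules by spectral radius \cite[Ch.\,6]{ked}.

\begin{prop} \label{split}
Every module has a functorial decomposition $M=M^0\oplus M^1$ such
that $D_n$ is bijective on $M^1$ for large $n$, and
$\lim p^{-n}v(D_n^{-1}|M^1)>-s$.  In particular, $M\mapsto M^0$ is
exact.
\end{prop}

\proof The subspaces $\{\omega\ge s'\}$ decrease as $s'$ increases
to $s$, so one of them with $0<s'<s$ equals $M^0$.  Choose $n$
large enough that $e=v(D_n|K)$ exceeds $t=s'p^n$, and put
$\Delta=D_n$.  We work with finite-dimensional modules over the
skew polynomial ring $K[\Delta]$, in which
$\Delta a=\sigma_n(a)\Delta+\Delta(a)$.  Call such a module
{\em slow} if $v(\Delta)\ge t$ for some valuation on it, and
{\em fast} if $\Delta$ is bijective and $v(\Delta^{-1})>-t$ for
some valuation.  Both classes are closed under extensions, as we
see by shifting the valuation on the submodule.

We first show that a simple module $N=K[\Delta]/K[\Delta]Q$, with
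$Q=\sum a_i\Delta^i$ monic of degree $h$, is slow or fast.  Let $R$
be the completion of $K[\Delta]$ for
$v_t(\sum b_i\Delta^i)=\min(v(b_i)+it)$.  Let $m$ be the largest
$i$ which minimizes $v(a_i)+it$.  The product in $R$ agrees with
the commutative product up to terms whose valuation is larger by at
least $e-t$.  Hence Weierstrass division remains valid:
$R=RQ\oplus\bigoplus_{i<m}K\Delta^i$.  Thus $R/RQ$ is a quotient of
$N$ of dimension $m$, so $m=h$ or $m=0$.  If $m=h$ then the
valuation $v_t$ on $N=\bigoplus_{i<h}K\Delta^i$ shows that $N$ is
slow.  If $m=0$ choose $0<t'<t$ such that $v(a_0)\le v(a_i)+it'$
for all $i$, and use $v_{t'}$.  On $N$ the operator $\Delta$ is the
sum of $b\Delta^i\mapsto\sigma_n(b)\Delta^{i+1}$, which has an
inverse of valuation $\ge-t'$, and
$b\Delta^i\mapsto\Delta(b)\Delta^i$, which has valuation $\ge e$.
So $N$ is fast.

Now let one of $N$, $N'$ be slow and the other fast.  By a
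geometric series, $\phi\mapsto\Delta\phi-\phi\Delta$ is bijective
on bounded additive maps $N'\ra N$.  Hence no such map except 0
commutes with $\Delta$, and every extension of $N'$ by $N$ has a
bounded additive section $\iota$ which commutes with $\Delta$.  The
map $B(a,x)=\iota(ax)-a\iota(x)$ from $K\times N'$ to $N$ satisfies
$v(B(a,x))\ge v(a)+v(x)+b$ for some $b$, and
\begin{equation}
\Delta B(a,x)=B(\Delta a,x+\Delta x)+B(a,\Delta x).
\end{equation}
By inverting $\Delta$ on the fast module we can increase $b$ by a
fixed positive amount.  Therefore $B=0$, and the extension splits.

By induction on length, $M$ is the direct sum of a slow and a fast
module.  This decomposition is respected by all bounded additive
maps which commute with $\Delta$, and so by the group action.  By
the choice of $s'$ the slow summand is $M^0$. \qed

We say that $K$ is {\em ordinary of level $s$} if $s(K)\ge s$,
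$1<[K:K^p]<\infty$, and $(K^{1/p})^0=K$.

\begin{prop} \label{traces}
Let $K$ be ordinary of level $s$.  Then $\tilde K=K\oplus X$, where
the projections are bounded and equivariant, $D_n$ is bijective on
$X$ for large $n$, and $\lim p^{-n}v(D_n^{-1}|X)>-s$.  Hence
$K=\{f\in\tilde K:\omega(f)\ge s\}$, and the action on $\tilde K$
is faithful and not Galois.
\end{prop}

\proof Write $K^{1/p}=K\oplus N$ with $N=(K^{1/p})^1$, and let the
projections have valuation $\ge-c$.  By taking $p$-power roots we
get
\begin{equation}
K^{1/p^j}=K\oplus N\oplus N^{1/p}\oplus\dots\oplus N^{1/p^{j-1}},
\end{equation}
with projections of valuation $\ge-c(1+p^{-1}+\cdots)\ge-2c$.  Let
$X$ be the closure of the sum of the $N^{1/p^j}$.  Since
$v(D_n^{-1}|N^{1/p^j})=p^{-j}v(D_n^{-1}|N)$ and
$v(D_n^{-1}|N)\le0$, we have $v(D_n^{-1}|X)\ge v(D_n^{-1}|N)-2c$.
In particular $\omega<s$ on $X\smallsetminus\{0\}$, which gives the
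last claims. \qed

\begin{lemma} \label{finite}
(a) If $[K:K^p]=p$ and $0<s(K)<\infty$ then $K$ is ordinary of
every level $s$ with $s(K)/p<s\le s(K)$. \smallskip \\
(b) The action on $K$ of a small enough open subgroup of $\Gamma$
extends to any given finite separable extension $K'$, and two such
extensions agree on an open subgroup.  We have $s(K')=s(K)$.  If
$K$ is ordinary of level $s$ then so is $K'$.
\end{lemma}

\proof (a) The set $(K^{1/p})^0$ is a field between $K$ and
$K^{1/p}$.  It is not $K^{1/p}$, since $s(K^{1/p})=s(K)/p<s$.

(b) Let $K'=K(\alpha)$ and let $Q$ be the minimal polynomial of
$\alpha$.  For $\gamma$ near 1, Hensel's lemma gives a unique root
of $Q^\gamma$ near $\alpha$, and this root lies in $K'$.  Taking it
as $\gamma\alpha$ defines an action, and continuity forces this
choice.  We have
$v(\gamma\alpha-\alpha)\ge v(Q^\gamma(\alpha))-O(1)$, so
$\omega(\alpha)\ge s(K)$ and $s(K')=s(K)$.  Suppose $K$ is
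ordinary, and let $x\in(K')^{1/p}$ have $\omega(x)\ge s$.  For every
$y\in K'$ the trace of $xy$ to $K^{1/p}$ lies in $(K^{1/p})^0=K$.
Hence $x\in K'$. \qed

\begin{prop} \label{exist}
Let $[K:K^p]=p^d$, let $\sigma$ be a wild automorphism of $K$, and
suppose the action on $P=\tilde K$ is not Galois.  Then for every
$s>0$ the field $P_s$ is ordinary of level $s$ and has dense
perfect closure.  Furthermore $[P_s:P_s^p]=p^r$, where $1\le r\le d$
and $r$ does not depend on $s$.
\end{prop}

\proof Since $P_{ps}=P_s^p$ we may assume that $K\subset P_s$.
Consider the closed $\Gamma$-stable fields $K'$ with
$K\subset K'\subset P_s$ and $[K':(K')^p]\le p^d$.  The last
condition is preserved by unions of chains, by completion, and by
finite extensions.  By Lemma~\ref{Ps} and Zorn's lemma there is a
maximal $K'$, and it satisfies $s(K')\ge s$ and
$(K')^{1/p}\cap P_s=K'$.  If $K'$ were perfect we would have $K'=P$
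and $\omega=\infty$ on $P$.  By Lemma~\ref{Ps} an open subgroup
would then act trivially, which is false.  So $K'$ is ordinary, and
$K'=P_s$ by Proposition~\ref{traces}.  Finally, for $s'<s$ the
extension $P_{s'}/P_s$ is finite, so $r$ is independent of $s$.
\qed

For the rest of this section let $K$ be ordinary of level $s$, with
$[K:K^p]=p^r$, and let $\overline K$ be its algebraic closure in
$C$.  If $K=P_s$ then $\overline K$ does not depend on $s$.  By
Lemma~\ref{finite}(b), for $f\in\overline K^\times$ and $n$ large
we can define
\begin{equation}
\lambda_n(f)=(\sigma_nf/f)^{1/p^n}\in1+\M_C.
\end{equation}
We call $\lambda\in1+\M_C$ a {\em frequency} if for every real $S$
there is $f\in\overline K^\times$ such that
$\lambda_n(f)\equiv\lambda\pmod S$ for all large $n$.  The
frequencies form a uniquely $p$-divisible group $\Lambda$.  By the
uniqueness in Lemma~\ref{finite}(b), $\Lambda$ is stable under
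every continuous automorphism of $C$ which extends an element of
$\Gamma$.  The use of the Cartier operator in the next proof is
modeled on the theory of ordinary varieties (cf.~\cite{MS}).

\begin{prop} \label{freq}
Let $V_j$ be the group of classes in
$(K^{sep})^\times/(K^{sep})^{\times p^j}$ which are fixed by an
open subgroup of $\Gamma$.  Set $V=\varprojlim V_j$ and
$S_j=p^{j-2}s$. \smallskip \\
(a) $V\cong\Z_p^r$ and $V_j=V/p^jV$.  Representatives for a basis
of $V_j$ form a $p$-basis of $K^{sep}$. \smallskip \\
(b) There is an isomorphism from $V$ onto
$\{\lambda\in\Lambda:v(\lambda-1)\ge s\}$ such that the image
$\lambda$ of $(f_j)$ satisfies
$\lambda_n(f_j)\equiv\lambda\pmod{S_j}$ for large $n$.  Hence
$\Lambda$ is a $\Q_p$-vector space of dimension $r$.
\end{prop}

\proof (a) Let $\Omega=\Omega^1_{K/K^p}$ and let $Z$ be the space
of closed forms.  The Cartier operator $\Car:Z\ra\Omega$ is onto,
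has kernel $dK$, and satisfies $\Car(a^p\eta)=a\Car(\eta)$.  The
map $d\log$ identifies $K^\times/K^{\times p}$ with $\ker(\Car-1)$
\cite[\S9.2]{GS}.  Apply Proposition~\ref{split} to $Z$, with $K$
and $s$ replaced by $K^p$ and $ps$.  Since $dK\cong K/K^p$ we have
$(dK)^0=0$.  Since $\omega\ge s$ on $\Omega$ we have
$(Z/dK)^0=Z/dK$.  So $\Car$ maps
$Z^0=\{\eta\in Z:\omega(\eta)\ge ps\}$ bijectively onto $\Omega$.

A $K^p$-basis $\eta_1,\dots,\eta_r$ of $Z^0$ is a $K$-basis of
$\Omega$.  Indeed, suppose that one member $\eta$ is a combination
$\sum a_i\eta_i$ of other members which are independent over $K$.
Applying $D_n$ gives $\omega(a_i)\ge ps$.  Thus $a_i\in K^p$, a
contradiction.  All this holds for finite separable extensions of
$K$, with the same $\eta_i$, so we may pass to $K^{sep}$.  In the
coordinates $\sum a_i^p\eta_i$ on $Z^0$, the map $\Car-1$ takes the
form $(a_i)\mapsto U(a_i)-(a_i^p)$ with $U$ an invertible matrix.
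This is finite \'etale of degree $p^r$.  Over $K^{sep}$ it is
therefore onto, and its kernel has an $\F_p$-basis which is a basis
of $\Omega$.  The kernel is finite and stable, so it is fixed by an
open subgroup.  Conversely, a closed form fixed by an open subgroup
lies in $Z^0$.  Hence the kernel is $d\log V_1$, and a basis of
$V_1\cong\F_p^r$ gives a $p$-basis.

Next we show that $V_{j+1}\ra V_j$ is onto.  Let $f\in K'$
represent a class in $V_j$, and write $\gamma f/f=g_\gamma^{p^j}$
for $\gamma$ near 1.  The formula
$\gamma*\eta=\gamma\eta+d\log g_\gamma$ defines an affine action on
the closed forms of $K'$, that is, an extension of the trivial
$(K')^p$-module by the module of closed forms.  By exactness in
Proposition~\ref{split}, the closed forms with $\omega\ge ps$ for
this action make up a coset of $Z^0$.  Over $K^{sep}$, the elements
of this coset killed by $\Car-1$ form a nonempty finite stable set.
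So one of them, $d\log h$, is fixed by an open subgroup.  This says
that $g_\gamma\cdot\gamma h/h$ is a $p$th power, so
$fh^{p^j}\in V_{j+1}$.  The kernel of $V_{j+1}\ra V_j$ is the
$p$-torsion of $V_{j+1}$, and is isomorphic to $V_1$.  It follows
that $V_j\cong(\Z/p^j\Z)^r$, which proves (a).

(b) For $n$ large we have $v(D_n|(K')^{p^j})\ge p^{n+j-1}s$.  With
$f$ as above and $g=\sigma_nf/f\in(K')^{p^j}$, this gives
\begin{equation}
\sigma_{n+1}f/f=\prod_{a=0}^{p-1}\sigma_n^ag\equiv g^p
\pmod{p^{n+j-1}s}.
\end{equation}
Hence $\lambda_n(f)$ is eventually constant modulo $S_j$.  The same
bound shows that the constant depends only on the class of $f$.  In
the limit we get a continuous homomorphism $V\ra\Lambda$, whose
values satisfy $v(\lambda-1)\ge s$.  If $(f_j)\notin pV$ then $f_3$
is not a $p$th power, so $\omega(f_3)<ps=S_3$ and $\lambda\ne1$.
Thus the map is injective.

Finally let $\lambda\in\Lambda$ satisfy $v(\lambda-1)\ge s$.  Fix
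$j\ge2$, and choose $f,\mu\in\overline K$ with
$\lambda_n(f)\equiv\lambda\equiv\mu\pmod{S_j}$ for large $n$.  Then
$\omega(f)\ge s$, so $f\in K^{sep}$.  Let $K'$ be a finite
separable extension which contains $f$, a $p$-power of $\mu$, and
representatives $q_1,\dots,q_r$ for a basis of $V_j$.  Then
$K'=\bigoplus(K')^{p^j}q^a$, where $0\le a_i<p^j$.  For large $n$
each summand is stable under $\sigma_n-\mu^{p^n}$, and the
projections are bounded.  So a nonzero component $f'$ of $f$
satisfies $v(\sigma_nf'-\mu^{p^n}f')\ge p^nS_j-O(1)$.  Therefore
$\lambda_n(f')\equiv\lambda\pmod{S_{j-1}}$ for large $n$, and $f'$
represents a class in $V_j$.  Since $j$ is arbitrary and $V$ is
compact, $\lambda$ is in the image of $V$. \qed

\section{Tilting and the field of norms}

We recall two facts about tilting.  First, let $L$ be a perfectoid
field of characteristic 0 with $v(p)=1$.  The continuous
multiplicative map $f\mapsto f^\sharp$ from $L^\flat$ to $L$
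preserves $v$.  For each real $a$ it identifies the additive groups
\begin{equation} \label{window}
\{v\ge a\}/\{v\ge a+1\}
\end{equation}
of the two fields.  Finite extensions of $L$ are perfectoid and
correspond to those of $L^\flat$ \cite[\S3]{sch}.

Second, let $\epsilon\ne1$ lie in $1+\M_C$ and put
$\xi=\sum_{i<p}[\epsilon^{i/p}]$.  Then $W(\O_C)/(\xi)$ is the ring
of integers of an algebraically closed complete field $C^\sharp$ of
characteristic 0 with tilt $C$.  The ideal $(\xi)$ depends only on
$\epsilon^{\Z_p^\times}$, and every such untilt of $C$ arises in
this way.  The line $\Q_p(1)=\epsilon^{\Q_p}$ consists of the
$\lambda\in1+\M_C$ such that $\lambda^\sharp$ is a root of unity
\cite[Ch.\,2]{FF}.

\begin{lemma} \label{descent}
Let a profinite group $H$ act on a perfectoid field $L$ of
characteristic 0.  If the action on $L^\flat$ is Galois then $L^H$
is perfectoid, with tilt $P=(L^\flat)^H$.
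\end{lemma}

\proof Let $x\in\O_L^H$, and write $x\equiv y^\sharp\pmod1$ with
$y$ in a finite Galois extension $P'$ of $P$.  Choose $w\in P'$ of
trace 1.  After taking a $p$-power root we have $v(w)\ge-1/2$.  The
trace of $wy$ is then congruent to $y$ modulo $1/2$.  So $\O_P$ and
$\O_L^H$ have the same quotient by $\{v\ge1/2\}$, and the lemma
follows. \qed

To move information through (\ref{window}) we adapt the shadowing
lemma of hyperbolic dynamics.  Let $\Gamma_n$ act on a complete
field $L$, write $\Delta=D_n$, and let $t>0$.  We say that $\Delta$
has a {\em gap at $t$} if there is $0<\delta\le t$ such that
\begin{enumerate}
\item For every $y\in L$ there is $w\in L$ with
$v(w)\ge v(y)-t+\delta$ and
$v(\Delta(y-\Delta w))\ge v(y)+t+\delta$.
\item For every $x\in L$ we have
$v(\Delta x)\ge\min\{v(x)+t,\,v(\Delta^2x)-t\}+\delta$.
\end{enumerate}
Let $L[n,t]$ be the set of $x\in L$ such that $v(\Delta^ix)-it$ is
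bounded below for $i\ge0$.  Suppose that $L=Y\oplus X$, with
equivariant projections of valuation $\ge-c$, that $\Delta$ is
bijective on $X$, and that
\begin{equation} \label{crit}
v(\Delta|Y)>t+c,\qquad v(\Delta^{-1}|X)>-t+c.
\end{equation}
By considering components we see that $\Delta$ has a gap at $t$,
and that $L[n,t]=Y$.  If $L$ is perfect of characteristic $p$ then
a gap at $t$ gives a gap at $p^jt$ for every $j\in\Z$.

\begin{lemma} \label{gap}
Suppose $\Delta=D_n$ has a gap at $t$ on $L$. \smallskip \\
(a) $L[n,t]$ is a closed stable subfield, and
$v(\Delta|L[n,t])\ge t$. \smallskip \\
(b) Let $y_0,y_1,\ldots\in L$ satisfy
$v(\Delta y_i-y_{i+1})\ge a+it$, with $v(y_i)-it$ bounded below.
Then $y_0\equiv y\pmod{a-t}$ for some $y\in L[n,t]$. \smallskip \\
(c) If $\Delta$ has a gap at $t/p^j$ for every $j\ge0$ then
$\bigcup_jL[n,t/p^j]$ is dense in $L$.
\end{lemma}

\proof (a) Set $b_i=v(\Delta^ix)-it$.  If $b_{i+1}<b_i$ then
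condition 2 forces the later terms to decrease by at least $\delta$
at each step.  So $x\in L[n,t]$ if and only if $b_i\ge v(x)$ for
all $i$.  This condition is closed.  The Leibniz rule
\begin{equation}
\Delta^i(xy)=\sum_j\binom ij\sigma_n^j\Delta^{i-j}(x)\Delta^j(y)
\end{equation}
shows that it is preserved by products and, by induction on $i$, by
inverses.

(b) Use condition 1 to write
$\Delta y_i-y_{i+1}=x_i+\Delta w_i$, with
$v(w_i)\ge a+(i-1)t+\delta$ and
$v(\Delta x_i)\ge a+(i+1)t+\delta$.  Set $x_{-1}=0$ and
$y_i'=y_i-w_i+x_{i-1}$.  Then
\begin{equation}
\Delta y_i'-y_{i+1}'=\Delta x_{i-1}+w_{i+1},
\end{equation}
so $(y_i')$ satisfies the hypothesis with $a+\delta$ in place of
$a$.  Also $v(y_i'-y_i)\ge a+(i-2)t$ and $v(y_0'-y_0)\ge a-t$.  By
iterating we obtain in the limit a sequence $(\Delta^iy)$, with $y$
as required.

(c) Apply (b) to $x,\Delta x,\dots,\Delta^{N-1}x,0,0,\ldots$.  We
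get $y\in L[n,t/p^j]$ with $v(x-y)\ge v(\Delta^Nx)-Nt/p^j$.  Since
$\Delta^Nx\ra0$, it suffices to choose first $N$ and then $j$
large. \qed

\begin{lemma} \label{transfer}
Let $L$ be perfectoid of characteristic 0 and let $t\le1/2$.  Then
$D_n$ has a gap at $t$ on $L$ if and only if it has one on
$L^\flat$.  In that case each $x\in L[n,t]$ satisfies
$x\equiv f^\sharp\pmod{v(x)+1/2}$ for some $f\in L^\flat[n,t]$, and
each $f\in L^\flat[n,t]$ occurs in this way.
\end{lemma}

\proof Condition 1 can be tested in (\ref{window}) with
$a=v(y)-t+\delta$, and condition 2 with $a=v(x)$.  For the last
claim, carry $D_n^ix$ to the other field using (\ref{window}) with
$a=v(x)+it$, and apply Lemma~\ref{gap}(b).  The same argument
applies to $f$. \qed

\begin{prop} \label{untilt}
Let $(K,\sigma)\in\B$.  There is a perfectoid field $L$ of
characteristic 0 with a Galois action of $\Gamma$ such that
$L^\flat=\tilde K$ equivariantly.
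\end{prop}

\proof By Lemma~\ref{finite}(a) and Proposition~\ref{freq},
$\Lambda$ is a line $\epsilon^{\Q_p}$.  Let $C^\sharp$ be the untilt
given by $\epsilon$.  The extensions to $C$ of the elements of
$\Gamma$ preserve $\Lambda$ and $v$.  Hence they preserve
$\epsilon^{\Z_p^\times}$ and act on $C^\sharp$.  Let $L$ be the
subfield fixed by the absolute Galois group of $\tilde K$.  By
Lemma~\ref{descent} it is perfectoid with tilt $\tilde K$.  The
group $\Gamma$ acts on $L$, and the action is continuous because
the elements $f^\sharp$ generate a dense subring.  We must show
that it is Galois.

Scale $v$ so that $v(p)=1$, and replace $K$ by some $K^{1/p^j}$ so
that $s=s(K)\le1/2$.  Fix $t$ with $s/p<t<s$.  Then $K$ is ordinary
of level $t$, so by Proposition~\ref{traces} and (\ref{crit}),
$D_n$ has a gap at $p^nt$ on $\tilde K$ for all $n\ge n_0$, say.
By Lemma~\ref{transfer}, $D_n$ has a gap at $t_j=t/p^j$ on $L$ for
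all $j\ge0$.  The same holds for each finite extension of $L$, with
a larger $n_0$.

Put $L_j=L[n_0,t_j]$.  These fields have dense union by
Lemma~\ref{gap}(c), so it suffices to show that each of them is
fixed by an open subgroup.  From
\begin{equation}
D_{n+1}=D_n\left(p+\tbinom p2D_n+\dots+D_n^{p-1}\right)
\end{equation}
we see that $L_j\subset L[n_0+j,t]$, that $v(D_n|L_j)\ra\infty$,
and that $v(D_n|L_j)-n$ is constant once $v(D_n|L_j)>1$.  Call this
constant $\mu_j$.  We will prove that
\begin{equation} \label{claims}
\mu_j\ge\mu_{j+1}+1-t_j,\qquad\lim_{j\ra\infty}(\mu_j+j)=\infty.
\end{equation}
Since $\sum t_j$ converges, this implies $\mu_j=\infty$ for every
$j$, which is what we need.

Let $x\in L_j^\times$ and write $\Delta=D_{n_0}$.  Since $L$ is
perfectoid there are $y_i\in L$ with
$y_i^p\equiv\Delta^ix\pmod{v(x)+it_j+1}$.  By taking $p$th powers
we find that
\begin{equation}
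v(\Delta y_i-y_{i+1})\ge(v(x)+1)/p+it_{j+1}.
\end{equation}
Lemma~\ref{gap}(b) gives $y\in L_{j+1}$ with
$v(y/y_0-1)\ge(1-t_j)/p$.  Hence $x=y^p(1+z)$ with $z\in L_{j+1}$
and $v(z)\ge1-t_j$.  For large $n$ we therefore have
$v(\sigma_nx/x-1)\ge n+\mu_{j+1}+1-t_j$.  This proves the first
part of (\ref{claims}).

For the second part, let $\lambda$ be the image of a generator of
$V$ in Proposition~\ref{freq}.  Then $\zeta=\lambda^\sharp$ is a
root of unity, of order $p^b$ say, and $v(\zeta-1)\ge s>t$.  Fix
$J\ge3$.  Choose $h$ such that $v(g-1)\ge S_h$ implies
$v(g^\sharp-1)\ge J$.  Let $q$ represent the image of our generator
in $V_h$.  Choose a finite separable extension $K'$ of $K$ which
contains $q$, and such that the untilt $L'$ of $\tilde K'$ contains
$\zeta$.  In what follows $n$ is large in terms of these choices.

Let $c\in(K')^{p^h}$ be nonzero, let $0\le a<p^h$, and set
$m=((cq^a)^{1/p^n})^\sharp$.  Then, uniformly in $c$,
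\begin{equation}
\sigma_nm/m=\lambda_n(cq^a)^\sharp\equiv\zeta^a\pmod J.
\end{equation}
Lemma~\ref{gap}(b), applied to $y_i=(\zeta^a-1)^im$, gives
$m'\in L'[n,t]$ such that
\begin{equation} \label{eigen}
v(m'-m)\ge v(m)+J-t,\qquad v(D_{n+b}m')\ge v(m)+J-t.
\end{equation}
Now let $x\in L'[n,t]$, and write
$x\equiv f^\sharp\pmod{v(x)+1}$.  Then $v(D_nf)\ge v(f)+t$.
Decompose $f$ in $\tilde K'=(K')^{1/p^n}\oplus(X')^{1/p^n}$, using
Proposition~\ref{traces} with level $t$.  The second component has
valuation at least $v(f)+\delta$, with $\delta>0$ independent of
$x$ and $n$.  The first is a sum of terms $(c_aq^a)^{1/p^n}$ of
valuation at least $v(f)-O(p^{-n})$.  Hence
$x=\sum_am_a'+x_1$, where the $m_a'$ are as in (\ref{eigen}),
$x_1\in L'[n,t]$, and $v(x_1)\ge v(x)+\min\{\delta,1/2\}$.  By
iterating with $x_1$ we get $v(D_{n+b}|L'[n,t])\ge J-1$.  Taking
$n=n_0+j$ gives $\mu_j+j\ge J-1-n_0-b$ for large $j$.  Since $J$ is
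arbitrary this proves (\ref{claims}). \qed

The next proof constructs normalized traces as in \cite{tate}.  For
such traces over non-discrete valuation fields see also He
\cite{he}, who uses differents rather than Proposition~\ref{dich}.

\begin{prop} \label{norms}
Let $(E/F,\sigma)\in\A$.  Then $\hat E^\flat=\tilde K$ for some
$(K,\sigma)\in\B$, and $\Lambda=\Q_p(1)$.
\end{prop}

\proof Set $L=\hat E$, $P=L^\flat$ and $F_k=E^{\Gamma_k}$.  By the
Ax--Sen--Tate theorem we have $L^{\Gamma_k}=F_k$.  Since $F$ is not
perfectoid, Lemma~\ref{descent} shows that the action on $P$ is not
Galois.  So $\kappa_n=O(p^{-n})$.  If $x\in L$ and $D_nx\ne0$ then
by carrying $u=x/D_nx$ to $P$ and using (\ref{ident}) we get
\begin{equation} \label{slope0}
\min\{\ell_n(D_nx),1\}\le(1+\kappa_n)\ell_n(x).
\end{equation}

Put $\alpha=1/(p^3-p^2)$.  Let $k$ be large, and set
$\Delta=D_{k-3}$ and $e=v(\Delta|F_k)$.  We claim that
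$e\ge\alpha-O(p^{-k})$.  We may suppose $e<\alpha$.  The relation
$(1+\Delta)^{p^3}=1$ on $F_k$ gives
\begin{equation}
v(\Delta^{p^3}|F_k)\ge\min\{1+p^2e,\,2+pe,\,3+e\}=1+p^2e.
\end{equation}
On the other hand, (\ref{slope0}) gives
$v(\Delta^{p^3}|F_k)\le p^3e+O(p^{-k})$.  The claim follows.

The trace from $F_k$ to $F_{k-1}$ is $T_k=\Delta^{1/\alpha}+pU$,
with $U\in1+\Delta\Z[\Delta]$.  Hence the projection $T_k/p$ has
valuation $\ge-O(p^{-k})$.  On its kernel $N_k$ we have
$\Delta^{-1}=-(pU)^{-1}\Delta^{1/\alpha-1}$, which has valuation
$\ge-\alpha-O(p^{-k})$.  Let $X_n$ be the closure of
$\bigoplus_{k>n}N_k$.  Since $D_{n-2}$ divides $D_{k-3}$ for $k>n$,
we obtain
\begin{equation} \label{tate}
\begin{gathered}
L=F_n\oplus X_n,\qquad v(D_{n-2}|F_n)\ge p\alpha-O(p^{-n}),\\
v(D_{n-2}^{-1}|X_n)\ge-\alpha-O(p^{-n}).
\end{gathered}
\end{equation}
The projection $R_n$ onto $F_n$ is $F_n$-linear and has valuation
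$\ge-O(p^{-n})$.

Fix $t$ with $\alpha<t<p\alpha\le1/2$.  For large $n$,
(\ref{crit}) shows that $D_{n-2}$ has a gap at $t$ on $L$, with
$L[n-2,t]=F_n$.  By Lemmas~\ref{transfer} and \ref{gap},
$K=P[n-2,t]$ is a closed stable subfield with $s(K)>0$ and
$\tilde K=P$.  Suppose $[K^{1/p}:K]>p$.  By choosing a nearly
orthogonal basis of a subspace of dimension $p+1$ we get
$f_0,\dots,f_p\in K^{1/p}$ such that
\begin{equation}
v\left(\sum a_if_i\right)\le\min_iv(a_if_i)+1/4
\qquad(a_i\in K).
\end{equation}
Since $K^{1/p}\subset P[n-1,t]$, Lemma~\ref{transfer} matches the
$f_i$ with elements of $F_{n+1}$.  These satisfy a nontrivial
linear relation over $F_n$.  Matching its coefficients with
elements $a_i\in K$ gives
$v(\sum a_if_i)\ge\min v(a_if_i)+1/2$, a contradiction.  So
$[K:K^p]\le p$, with equality by Proposition~\ref{exist}.
Lemma~\ref{Ps} gives $s(K)<\infty$.  Thus $(K,\sigma)\in\B$.

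It remains to show that $\lambda^\sharp$ is a root of unity for
$\lambda\in\Lambda$.  We may assume $v(\lambda^\sharp-1)\ge1$.
Given $J\ge2$ there is $f\in\overline K^\times$ such that, for large
$n$, the element $m=(f^{1/p^n})^\sharp$ satisfies
$\sigma_nm/m\equiv\lambda^\sharp\pmod J$.  All these $m$ lie in one
finite extension $L'$ of $L$, which is the completion of $EF'$ for
some finite extension $F'/F$.  By uniqueness, the action of
$\Gal(EF'/F')$ on $L'$ induces that of Lemma~\ref{finite}(b) near
the identity.  Hence (\ref{tate}) applies to $L'$.  Choose
$\mu\in EF'$, independent of $n$, with
$\mu\equiv\lambda^\sharp\pmod J$.  For large $n$ put
$m_0=R_{n+2}m$.  Since $v(D_nm)\ge v(m)+1$, (\ref{tate}) gives
$v(m_0)=v(m)$.  Therefore $\sigma_nm_0/m_0\equiv\mu\pmod{J-1}$.
Since $\sigma_n$ fixes $\mu$ and $\sigma_n^{p^2}$ fixes $m_0$, we
get $\mu^{p^2}\equiv1\pmod{J-1}$.  As $J$ is arbitrary,
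$(\lambda^\sharp)^{p^2}=1$. \qed

\section{Proofs of Theorems \ref{main}, \ref{rank} and \ref{generic}}

\noindent{\em Proof of Theorem \ref{main}:}
Let $(K,\sigma)\in\B$ and $P=\tilde K$.  By Lemma~\ref{finite}(a)
and Proposition~\ref{traces}, the fields $P_s$ are exactly the
fields $K^{p^j}$ with $j\in\Z$.  Each of them is isomorphic to $K$
in $\B$.  So $\f$ takes objects of $\A$ to objects of $\B$, by
Proposition~\ref{norms}.  An $\A$-morphism induces an equivariant
embedding $X_F(E)\ra X_{F'}(E')$.  Since $\omega$ is not
identically infinite on $X_F(E)$, there is a largest $j$ such that
the image lies in $X_{F'}(E')^{p^j}$.  Taking $p^j$th roots gives a
$\B$-morphism.  This defines the functor $\f$.

Given $(K,\sigma)\in\B$, Proposition~\ref{untilt} provides a
$\Z_p$-extension $E/F$ in characteristic 0 with
$\hat E^\flat=\tilde K$.  If $F$ were perfectoid then the tilts of
the finite layers would have dense union in $\tilde K$, contrary to
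Proposition~\ref{traces}.  Hence $(E/F,\sigma)\in\A$, and $\f$ is
essentially surjective.

If two $\A$-morphisms have the same image under $\f$ then their
tilts differ by a power of Frobenius.  Both preserve the normalized
valuation, so the tilts are equal.  Since the elements $f^\sharp$
generate a dense subring of $\hat E$, the morphisms are equal.
Thus $\f$ is faithful.

Finally, let $\rho:X_F(E)\ra X_{F'}(E')$ be a $\B$-morphism, and
extend it to an embedding $C\ra C'$.  It multiplies $v$ by a
positive constant, and it respects the actions of
Lemma~\ref{finite}(b), so it maps frequencies to frequencies.  By
Proposition~\ref{norms} it maps $\epsilon^{\Q_p}$ onto
$(\epsilon')^{\Q_p}$.  After composing with a power of Frobenius we
may assume that it maps $\epsilon$ into $(\epsilon')^{\Z_p^\times}$.
It then induces an embedding $C^\sharp\ra(C')^\sharp$ with
$f^\sharp\mapsto\rho(f)^\sharp$.  This restricts to an equivariant
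embedding $\hat E\ra\hat E'$.  Since $E'$ is the set of elements of
$\hat E'$ with open stabilizer, we get an $\A$-morphism which
induces $\rho$.  Thus $\f$ is full. \qed

\noindent{\em Proof of Theorem \ref{rank} and Corollary \ref{one}:}
Put $r=0$ if the action on $P=\tilde K$ is Galois, and otherwise
let $r$ be as in Proposition~\ref{exist}.  Then (a) holds by
definition, and (b) follows from Propositions~\ref{exist} and
\ref{freq}.  If $r=0$ then $\sigma$ comes from a $\Z_p$-extension
in characteristic $p$.  If $r=1$ then $(P_s,\sigma)\in\B$, and
Proposition~\ref{untilt} applies.  Conversely, suppose $r\ge1$ and
$\sigma$ comes from $E/F$.  Since the action on $P$ is not Galois,
$F$ has characteristic 0 and is not perfectoid.
Proposition~\ref{norms} now gives $r=1$ and $\Lambda=\Q_p(1)$, and
Theorem~\ref{main} gives uniqueness.  This proves (c).  When $d=1$
we have $r\le1$.  Moreover $r=1$ if and only if $s(K)<\infty$, by
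Lemma~\ref{Ps}, Lemma~\ref{finite}(a) and
Proposition~\ref{traces}. \qed

\noindent{\em Proof of Corollary \ref{abelian}:}
Suppose $A$ has a Galois action on an untilt $L$ of $\tilde K$.
Then so does each basis element.  Since the ranks are positive, $L$
has characteristic 0.  By Theorem~\ref{rank}(c) each basis element
has rank 1, and its frequencies form the line $\Q_p(1)$ of $L$.

Conversely, if the basis elements have the same line of frequencies
then Proposition~\ref{untilt} gives the same field $L$ for all of
them.  Let $R_n^{(i)}$ be the projection in (\ref{tate}) for the
$i$th basis element.  These operators commute with $A$, are
uniformly bounded, and tend pointwise to the identity.  Hence
$R_n^{(1)}\cdots R_n^{(h)}x$ is fixed by $A^{p^n}$ and tends to $x$.
So the action of $A$ on $L$ is Galois. \qed

For example, let $P_0$ be a perfect complete field of
characteristic $p$, and let $K$ be the completion of $P_0(z)$ for
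the Gauss valuation.  For $\epsilon\ne1$ in $1+\M_{P_0}$, the
rotation $z\mapsto\epsilon z$ has $s(K)=v(\epsilon-1)$ and
$\Lambda=\epsilon^{\Q_p}$.  If $\epsilon_1$ and $\epsilon_2$ are
independent over $\Q_p$ then the two rotations generate a group
$\Z_p^2$ which does not come from an abelian extension, although
each of its nontrivial elements comes from a $\Z_p$-extension.
\medskip

\noindent{\em Proof of Theorem \ref{generic}:}
Write $D=\sigma-1$, so that $v(D|K)\ge1$ and $v(D|K^p)\ge p$.  The
monomials $x^a$ with $0\le a_i<p$ form an orthogonal basis of $K$
over $K^p$.  Let $T$ be the $K^p$-linear endomorphism of $K/K^p$
with $Tx^a=Dx^a$ for $a\ne0$.  Then $v(T)\ge1$ and $v(D-T)\ge p$.
The determinant of $T$ is a power series in $x_1,\dots,x_d$.  Since
$K/K^p$ has dimension $p^d-1$, the homogeneous part of $\det T$ of
degree $p^d$ depends polynomially on the quadratic and cubic terms
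of $\sigma$, and on no others.

Suppose that this part is nonzero.  Cramer's rule gives
\begin{equation}
v(T^{-1})\ge(p^d-2)-v(\det T)\ge-2.
\end{equation}
Since $p>2$ it follows that $D$ is bijective on $K/K^p$, with
$v(D^{-1})\ge-2$.  Hence every $f\in K\smallsetminus K^p$ has
$\omega(f)\le2<p$.  So $K$ is ordinary of level 1, and $\sigma$ has
rank $d$ by Proposition~\ref{traces}.

It remains to give one example with $v(\det T)=p^d$.  Choose
$\alpha_1=1,\alpha_2,\dots,\alpha_d$ in $k$ linearly independent
over $\F_p$, and set $\sigma(x_i)=x_i(1+\alpha_ix_1)$.  Then
\begin{equation}
Tx^a=\Big(\sum_ia_i\alpha_i\Big)x_1x^a+\cdots,
\end{equation}
and $T$ is block diagonal, with $p^{d-1}$ blocks indexed by
$(a_2,\dots,a_d)$.  In a block with nonzero index all the displayed
coefficients are nonzero, so its determinant has valuation $p$.  In
the remaining block, $Tx_1^a$ has leading term $ax_1^{a+1}$ for
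$1\le a\le p-2$, and $Tx_1^{p-1}$ has leading term
$\binom{p-1}2x_1^{p+1}=x_1^{p+1}$ modulo $K^p$.  This determinant
also has valuation $p$.  Hence $v(\det T)=p^d$. \qed

\end{document}
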